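\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\D}{\mathrm{d}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\kbt}{k_{\mathrm{B}}T}

\begin{document}

\title{Screening without a Screening Length: How Activity Gives the Ionic Cloud an Algebraic Tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A basic question about a charged swimmer is how far its electrostatic influence extends in an electrolyte. A recent theory, linear in the swimmer charge and restricted to equally mobile ions, found that the average ionic cloud decays exponentially. Here we lift both restrictions and show that exponential screening is lost. For unequal ionic diffusivities, the cloud acquires a $1/R^{8}$ tail at second order in the charge. We obtain its amplitude exactly at any activity. It depends on the motion only through the long-time diffusivity, and is the same for active Ornstein--Uhlenbeck, active Brownian and run-and-tumble swimmers. The expansion converges, and the full nonlinear cloud fails to decay exponentially for almost every sufficiently small charge. A second expansion, to leading order in activity, covers arbitrary charge. It shows that even equally mobile ions overscreen the swimmer, with a $1/R^{11}$ tail. At linear order, unequal diffusivities produce a new screening length, which can greatly exceed the Debye length even for slow swimmers. All these effects are carried by the conserved salt concentration.
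\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Self-propelled particles keep their surroundings out of equilibrium, and this can change the range of their interactions \cite{Bechinger}. Electrostatics is a natural test case. A static charge in a dilute electrolyte is neutralized by a cloud that decays exponentially over the Debye length $\lambda_D$ \cite{DH}. Nonlinear Poisson--Boltzmann theory changes the amplitude of the far field, but not its form.

Chakraborty, Markovich and Adar \cite{CMA} recently calculated the average cloud of a charged active Ornstein--Uhlenbeck particle (AOUP). They worked to first order in its charge and gave both ionic species the same diffusivity $D$. The far field is then exponential, with range $\lambda_D\sqrt{1+D_p/D}$, where $D_p$ is the long-time diffusivity of the swimmer. At infinite persistence it becomes a stretched exponential. Under these two assumptions the total ion concentration, or salt, stays uniform. The only slow variable of the electrolyte is thus never excited.

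Several related effects are known. A charge in uniform motion through a collisional conductor has an anisotropic cloud \cite{Adar2018} and an unscreened dipolar potential \cite{Stenflo}. A uniform electric field generates long-ranged correlations \cite{Mahdisoltani}. Both effects rely on a preferred direction. Isotropic algebraic screening occurs in quantum plasmas \cite{Brydges}. The coupled charge and salt modes of an electrolyte with unequal diffusivities are analyzed in Ref.~\onlinecite{Minh}, and the salt mode underlies the low-frequency dielectric dispersion of colloids \cite{Dukhin,DeLacey}. Applied oscillating fields are rectified at second order, near electrodes \cite{Hashemi,Jarvey} and around charged spheres \cite{Fernandez}.

Closest to our mechanism is work on isotropic nonequilibrium systems with short-ranged forces. Damman \emph{et al.} \cite{Damman} found pair correlations that decay as $r^{-2d}$ in $d$-dimensional two-temperature mixtures, and a cold tracer has a similar influence on an elastic medium \cite{AlHiyasat}. Metzger \emph{et al.} \cite{Metzger} and De Luca \emph{et al.} \cite{DeLuca} traced such tails to singular three-point functions of conserved fields. These works do not treat ionic charge, which relaxes in a finite time at every wavelength.

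Our question is whether the average cloud of an isotropic swimmer remains exponentially screened once the salt takes part. We find that it does not. We derive the algebraic tails and their amplitudes from the Nernst--Planck and Poisson equations in two independent expansions, one in the charge and one in the activity. The two agree where they overlap. We also solve the linear problem for arbitrary ionic diffusivities, which contains the main formula of Ref.~\onlinecite{CMA} as a special case.

\section{\label{sec:model}Model}

We consider a monovalent electrolyte of bulk concentration $n_b$ and permittivity $\epsilon$, with ionic diffusivities $D_\pm$. Lengths are measured in units of $\lambda_D=\sqrt{\epsilon\kbt/(2e^2n_b)}$ and times in units of $\lambda_D^2/D$, where $D=(D_++D_-)/2$. In these units,
\begin{equation}
D_\pm=1\pm\beta,\qquad D_s=1-\beta^2,\qquad |\beta|<1,
\end{equation}
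where $D_s$ is the ambipolar diffusivity of the salt.

The swimmer has charge $q_0$ and velocity $\vv(t)$. Let $\RR$ be the position relative to it, $\nu_\pm=n_\pm/n_b$ the reduced ion densities, and $\phi$ the potential in units of $\kbt/e$. In the frame of the swimmer,
\begin{align}
\partial_t\nu_\pm&=\nabla\cdot\left[\vv\nu_\pm+D_\pm\left(\nabla\nu_\pm\pm\nu_\pm\nabla\phi\right)\right],\label{NP}\\
-\nabla^2\phi&=Qg(R)+c.\label{Poisson}
\end{align}
Here $Q=eq_0/(\epsilon\kbt\lambda_D)$, and the charge and excess salt densities are
\begin{equation}
c=\tfrac12(\nu_+-\nu_-),\qquad n=\tfrac12(\nu_++\nu_-)-1 .
\end{equation}
The source is smeared over a radius $a>0$, with Fourier transform $\hat g=e^{-a^2k^2/2}$. We seek the steady-state averages $C(R)=\langle c\rangle$ and $\Phi(R)=\langle\phi\rangle$.

As in Ref.~\onlinecite{CMA}, we omit the stresslet flow of the swimmer. We also omit the electric force on the swimmer and the electro-osmotic flow. These two produce velocities of order $Q^2$, which advect density variations of order $Q$. They therefore do not enter the first two orders in $Q$. Our statements about higher orders refer to Eqs.~\eqref{NP} and \eqref{Poisson} as written.

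The velocity is a stationary, isotropic Markov process with generator $L$. We denote by $(f,f')$ the stationary average of $f^*f'$. We assume that $L$ is self-adjoint in this scalar product, that its zero eigenvalue is simple and isolated, and that
\begin{equation}\label{formbound}
\|\vv f\|^2\le K\left[\|f\|^2-(f,Lf)\right].
\end{equation}
Throughout, $K$ denotes a constant whose value is unimportant. These conditions hold for active Brownian and run-and-tumble particles, whose speed is bounded. They also hold for the AOUP, for which $-\tau_pL$ is an oscillator number operator and $\vv$ is linear in the ladder operators. The long-time diffusivity is
\begin{equation}
D_p=\frac13\int_0^\infty\D t\,\langle\vv(t)\cdot\vv(0)\rangle>0 .
\end{equation}
For an AOUP with persistence time $\tau_p$ and velocity variance $v_p^2$ per component, $D_p=v_p^2\tau_p$ and the persistence length is $l_p=v_p\tau_p$.

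\section{\label{sec:expansion}Linearized equations and their corrections}

In terms of $U=(c,n)^T$, Eqs.~\eqref{NP} and \eqref{Poisson} give
\begin{equation}\label{Ueq}
\partial_tU=-MU+\vv\cdot\nabla U-Qg\,b+B\,\nabla\cdot(U\nabla\phi),
\end{equation}
where, with $k^2=-\nabla^2$,
\begin{equation}
M=\begin{pmatrix}1+k^2&\beta k^2\\ \beta(1+k^2)&k^2\end{pmatrix},\qquad
b=\begin{pmatrix}1\\ \beta\end{pmatrix},\qquad
B=\begin{pmatrix}\beta&1\\1&\beta\end{pmatrix}.
\end{equation}
The matrix $M$ has a fast and a slow eigenvalue \cite{Minh},
\begin{equation}
\omega_{f,s}=k^2+\tfrac12(1\pm\Delta),\qquad \Delta=\sqrt{1+4\beta^2k^2(1+k^2)} .
\end{equation}
They satisfy $\omega_f\ge1+k^2$ and $\omega_s\ge D_sk^2/2$, with $\omega_s=D_sk^2+O(k^4)$. The spectral projectors are $P_f=1-P_s$ and
\begin{equation}\label{Ps}
P_s=\frac1\Delta\begin{pmatrix}(\Delta-1)/2&-\beta k^2\\-\beta(1+k^2)&(\Delta+1)/2\end{pmatrix}.
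\end{equation}
We denote the charge component of $P_ib$ by $A_i$, for $i=f,s$. Explicitly,
\begin{equation}\label{weights}
A_{f,s}=\frac12\left(1\pm\frac{1+2\beta^2k^2}{\Delta}\right),\qquad
P_sb=\begin{pmatrix}\beta^2D_sk^4+O(k^6)\\-\beta D_sk^2+O(k^4)\end{pmatrix}.
\end{equation}
Thus, the swimmer couples linearly to the slow mode whenever $\beta\ne0$.

We expand $U=\sum_{m\ge1}Q^mU_m$, and likewise $\phi$, $C$ and $\Phi$. Let $\delta\mathbf r(\tau)=\int_{t-\tau}^t\vv\,\D t'$. In the steady state,
\begin{align}
\hat U_1&=-\hat g\sum_{i=f,s}P_ib\,h_i,\qquad
h_i(\kk,t)=\int_0^\infty\D\tau\,e^{-\omega_i\tau+i\kk\cdot\delta\mathbf r(\tau)},\label{U1}\\
\hat U_m&=\sum_{j=1}^{m-1}\int_0^\infty\D\tau\,e^{-M\tau+i\kk\cdot\delta\mathbf r(\tau)}B\;i\kk\cdot\widehat{U_j\nabla\phi_{m-j}}(\kk,t-\tau),\qquad m\ge2 .\label{Um}
\end{align}

\section{Results}

\subsection{\label{sec:first}First order in the charge}

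Averaging Eq.~\eqref{U1} gives
\begin{equation}\label{C1}
\hat C_1(k)=-\hat g\int_0^\infty\D\tau\left(A_fe^{-\omega_f\tau}+A_se^{-\omega_s\tau}\right)F(k,\tau),
\end{equation}
where $F=\langle e^{i\kk\cdot\delta\mathbf r(\tau)}\rangle$. For every swimmer of Sec.~\ref{sec:model}, $C_1$ decays faster than any power of $R$ (Appendix~\ref{app:average}). For the AOUP,
\begin{equation}\label{F}
F=\exp\left[-k^2l_p^2\left(\tau/\tau_p-1+e^{-\tau/\tau_p}\right)\right].
\end{equation}
At $\beta=0$ we have $A_s=0$, and the limit $a\to0$ reproduces the result of Ref.~\onlinecite{CMA}. The rest of this subsection concerns the AOUP at $\beta\neq0$. The derivations are in Appendix~\ref{app:first}.

\subsubsection{Finite persistence time}

Let $\tilde D_\pm=D_\pm+D_p$ and $\tilde D_s=D_s+D_p$. The far field of $C_1$ has the Yukawa form, with range
\begin{equation}\label{lambda}
\lambda=\max(\lambda_0,\ell),\qquad \lambda_0^2=\tilde D_+\tilde D_-/\tilde D_s ,
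\end{equation}
where $\ell^2$ is the larger root of
\begin{equation}\label{ell}
(\ell^2-\tilde D_+\tau_p)(\ell^2-\tilde D_-\tau_p)+\tau_p\ell^2(\ell^2-\tilde D_s\tau_p)=0 .
\end{equation}
The length $\lambda_0$ generalizes the screening length $\sqrt{1+D_p}$ of Ref.~\onlinecite{CMA}. The length $\ell$ has no counterpart there. It obeys $\tilde D_s\tau_p<\ell^2<\max(\tilde D_\pm)\tau_p$, so it measures how far salt diffuses relative to the swimmer in one persistence time.

Since $\lambda_0^2\le\tilde D_s/D_s$, we have $\ell>\lambda_0$ whenever $\tau_p\ge1/D_s$. In that case
\begin{equation}\label{yukawa}
\Phi_1(R)\simeq\frac{Z}{4\pi R}\,e^{-R/\ell},
\end{equation}
with $Z>0$ given exactly by Eq.~\eqref{Zexact}. For $\tau_p\to\infty$ at fixed $D_p$,
\begin{equation}\label{Z}
\ell\simeq\sqrt{\tilde D_s\tau_p},\qquad Z\simeq\frac{\beta^2D_sv_p^2}{\tilde D_s^{3}}\,e^{-D_p/\tilde D_s}.
\end{equation}
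In dimensional units this $\ell$ is independent of the salt concentration. It also remains large as $D_p\to0$, where only the amplitude vanishes. For $R\ll\ell$, the term in Eq.~\eqref{yukawa} is the bare Coulomb potential of a fraction $Z$ of the swimmer charge.

\subsubsection{Infinite persistence time}

For $\tau_p\to\infty$ at fixed $v_p$, the stretched exponential of Ref.~\onlinecite{CMA} is replaced by a power law,
\begin{equation}\label{ballistic}
\Phi_1(R)\simeq\frac{\beta^2D_s}{\sqrt{2\pi^3}\,v_pR^4},\qquad
C_1(R)\simeq-\frac{12\beta^2D_s}{\sqrt{2\pi^3}\,v_pR^6}.
\end{equation}

\subsection{\label{sec:second}Beyond first order in the charge}

\subsubsection{Second order}

We return to a general swimmer with finite persistence. As shown in Appendix~\ref{app:second}, for $R\to\infty$,
\begin{equation}\label{main}
C_2(R)=-\frac{30\mathcal A}{R^8}+O(R^{-9}),\qquad
\Phi_2(R)=\frac{\mathcal A}{R^6}+O(R^{-7}),
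\end{equation}
with
\begin{equation}\label{amplitude}
\mathcal A=\frac{3\beta^3}{8\pi^3}\,\frac{D_p}{D_s+D_p}\sqrt{1+\frac{2D_p}{D_s}} .
\end{equation}
Equations~\eqref{main} and \eqref{amplitude} are our central result. They involve no expansion in the activity or in $\beta$. The amplitude is independent of $a$, and the propulsion enters only through $D_p$. The potential has the sign of the faster ion, whichever charge the swimmer carries. However small $Q$ is, $Q^2C_2$ exceeds $QC_1$ in magnitude at large distances.

The result has a simple interpretation, on which the derivation does not rely. By Eq.~\eqref{weights}, each displacement of the swimmer leaves behind a salt dipole proportional to $\beta Q$. A dipole reaches the distance $R$ after a time of order $R^2$, and contributes a concentration of order $R^{-4}$ there. The contributions cancel on average, but their squares add, so that $\langle n^2\rangle\propto\beta^2Q^2R^{-6}$. The salt carries the diffusion potential $-\beta\ln(1+n)$, whose quadratic term has the average $\beta\langle n^2\rangle/2$. This is the rectification known from oscillating fields \cite{Hashemi,Jarvey}. A single frequency confines the salt oscillation to a diffusion layer, whereas a swimmer drives all frequencies down to zero.

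\subsubsection{Finite charge}

One may ask whether the tail is an artifact of truncating the series. In Appendix~\ref{app:finite} we show that the series converges for $|Q|<Q_0$, uniformly in $\RR$ and in the trajectory, with $Q_0>0$ depending only on $a$ and $\beta$. We then prove the following statement about the full nonlinear cloud. If $\beta\ne0$, then for almost every $Q\in(-Q_0,Q_0)$ there is a finite $p$ such that
\begin{equation}\label{finiteQ}
\limsup_{R\to\infty}R^{p}\,|C(R)|=\infty .
\end{equation}
For these charges no bound of the form $|C|\le Ke^{-R/\lambda}$ holds, whatever the value of $\lambda$.

\subsection{\label{sec:slow}Arbitrary charge at low activity}

The amplitude $\mathcal A$ vanishes for equally mobile ions. To treat this case, and strongly charged swimmers, we expand in the velocity at fixed $Q$ and fixed persistence time. The zeroth order is the Poisson--Boltzmann cloud,
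\begin{equation}\label{PB}
\nu^0_\pm=e^{\mp\phi_0},\qquad-\nabla^2\phi_0+\sinh\phi_0=Qg .
\end{equation}
For each species, this cloud acts as an inclusion of conductivity $\nu_\pm^0(R)$. We define its polarizability $\alpha_\pm$ by the regular solution of
\begin{equation}\label{alpha}
\nabla\cdot(\nu^0_\pm\nabla u)=0,\qquad
u\simeq\mathbf E\cdot\RR+\alpha_\pm\,\mathbf E\cdot\nabla\frac1{4\pi R}\quad(R\to\infty),
\end{equation}
where $\mathbf E$ is a constant vector. We need two combinations,
\begin{equation}\label{N0}
N_0=\frac12\left(\frac{\alpha_+}{D_+}+\frac{\alpha_-}{D_-}\right),\qquad
\chi=\frac{\alpha_+-\alpha_-}{2}.
\end{equation}
The first is the salt dipole per unit velocity. At $\beta=0$, the second is the electric dipole induced by a unit salt gradient.

The term linear in $\vv$ averages to zero. Let $\Phi_v$ and $C_v=-\nabla^2\Phi_v$ be the terms quadratic in $\vv$. In Appendix~\ref{app:slow} we find, for every $Q$,
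\begin{align}
\Phi_v(R)&=\frac{3\beta D_sD_pN_0^2}{8\pi^3R^6}+O(R^{-7}),&&\beta\ne0,\label{slow1}\\
\Phi_v(R)&=\frac{2D_pN_0^2\,\chi}{3\pi^4R^9}+O(R^{-10}),&&\beta=0.\label{slow2}
\end{align}
The tails of $C_v$ follow by differentiation and decay as $R^{-8}$ and $R^{-11}$. Moreover, for every $Q\ne0$ (Appendix~\ref{app:signs}),
\begin{equation}\label{signs}
Q\chi<0,\qquad\alpha_++\alpha_->0 .
\end{equation}
Since $D_sN_0=(\alpha_++\alpha_-)/2-\beta\chi$, it follows that $N_0>0$ whenever $\beta Q\ge0$.

In particular, the amplitude in Eq.~\eqref{slow2} is nonzero at every nonzero charge, and its sign is opposite to that of $Q$. Equally mobile ions therefore \emph{overscreen} the swimmer. Overscreening was found earlier for active ions at a wall \cite{Frydel}; here the ions are passive. The salt displaced by the swimmer diffuses back and polarizes its cloud. The resulting electric dipole is correlated with the distant salt, and their product rectifies.

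At small charge, $N_0=\beta Q/D_s+O(Q^2)$. Equation~\eqref{slow1} then reproduces Eqs.~\eqref{main} and \eqref{amplitude} to first order in $D_p$, which checks the two calculations against each other. For $\beta=0$, the leading order in $Q$ has $\chi=-Q$ and, as $a\to0$, $N_0=Q^2/(48\pi)$. Hence
\begin{equation}
\Phi_v(R)\simeq-\frac{D_pQ^5}{3456\,\pi^6R^9}.
\end{equation}
This term is of fifth order in the charge, so a linearized theory cannot detect it.

\subsection{Overview of the far-field regimes}

Table~\ref{tab} collects the results. The two rapidly decaying laws of Ref.~\onlinecite{CMA} correspond to the case in which the salt is not perturbed.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\hline
Order&$\beta=0$&$\beta\ne0$\\
\hline
$Q$, AOUP with finite $\tau_p$&$R^{-1}e^{-R/\sqrt{1+D_p}}$ (Ref.~\onlinecite{CMA})&$R^{-1}e^{-R/\max(\lambda_0,\ell)}$\\
$Q$, AOUP with $\tau_p=\infty$&stretched exponential (Ref.~\onlinecite{CMA})&$R^{-6}$\\
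$Q^2$, any activity&$0$&$R^{-8}$\\
$v^2$, any charge&$R^{-11}$&$R^{-8}$ (if $N_0\ne0$)\\
\hline
\end{tabular}
\caption{Decay of the average ionic charge density at large distances.}
\label{tab}
\end{table}

\section{Summary and concluding remarks}

We have calculated the far field of the average cloud of a charged swimmer beyond linear response and for arbitrary ionic diffusivities. The cloud neutralizes the swimmer, but it approaches neutrality algebraically. The potential decays as $R^{-6}$ for unequal diffusivities and, to leading order in activity, as $R^{-9}$ for equal ones.

The tails have small amplitudes, and we do not expect them to be measurable in water. The linear term of Eq.~\eqref{yukawa} appears at shorter distances. Consider the aqueous scales of Ref.~\onlinecite{CMA}: $D=10^3\,\mu\mathrm{m^2/s}$, $\lambda_D=1\,\mu$m, $v_p=10\,\mu$m/s and $\tau_p=1$~s. With $\beta=0.3$, close to the value for H$^+$ and OH$^-$, Eq.~\eqref{Z} gives $\ell\approx30\,\mu$m and $Z\approx7\times10^{-6}$. This term overtakes the Debye--H\"uckel potential at $R\approx\lambda_D\ln(1/Z)\approx12\,\mu$m. For equal diffusivities, the first departure was estimated at about 1~cm \cite{CMA}. The effect is still weak in water, but it grows as $(v_p\lambda_D/D)^2$, which favors solvents with slow and dilute charge carriers.

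Our results have three limitations. First, the exponents and amplitudes are those of expansion coefficients. At finite charge and finite activity we have proved only Eq.~\eqref{finiteQ}, and only for $\beta\neq0$. Second, we have omitted solvent flow and the reaction of the cloud on the swimmer. The stresslet flow may modify the amplitudes at any order in $Q$, and the electrically driven motion may do so beyond second order. Third, the ions are treated in mean field, so the motion must be athermal. For a passive Brownian particle, the thermal fluctuations of the ions restore the equilibrium cloud.

A natural next step is a suspension of charged swimmers. Each one is then exposed to the salt fluctuations produced by the others, which suggests that their interactions are also algebraic at large separations.

\appendix

\section{\label{app:average}Averages over the active noise}

An overbar denotes the average conditioned on the present velocity, so that $\langle X\rangle=(1,\overline X)$. Let $W(t)$ be a bounded stationary functional of the velocity up to time $t$. For $\omega>0$, let $X$ be the stationary solution of $\partial_tX=(-\omega+i\kk\cdot\vv)X+W$. The Markov property, the Feynman--Kac formula and the symmetry of $L$ give
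\begin{equation}\label{FK}
\overline X=G(\omega,\kk)\overline W,\qquad G(\omega,\kk)=(\omega-L-i\kk\cdot\vv)^{-1}.
\end{equation}
The functions $h_i$ and their products obey equations of this type. Therefore
\begin{align}
\overline{h_i(\kk)}&=G(\omega_i(k),\kk)\,1,\\
\overline{h_i(\kk_1)h_j(\kk_2)}&=G\big(\omega_i(k_1)+\omega_j(k_2),\kk_1+\kk_2\big)\left[\overline{h_i(\kk_1)}+\overline{h_j(\kk_2)}\right].\label{hh}
\end{align}

If $f=Gu$, then $\mathrm{Re}(f,u)=\omega\|f\|^2-(f,Lf)$. With Eq.~\eqref{formbound}, this gives $\|G\|\le1/\omega$ and $\|\vv G\|^2\le K(\omega^{-2}+\omega^{-1})$. Now $\partial_\omega G=-G^2$ and $\nabla_\kk G=iG\vv G$. Hence $G$ is smooth, with bounded derivatives, wherever $\omega$ is bounded away from zero.

Near $(\omega,\kk)=0$, analytic perturbation theory for a simple isolated eigenvalue \cite{Kato} gives
\begin{equation}\label{pole}
G=\frac{\Pi_\kk}{\omega+\zeta(k)}+G_{\rm reg},\qquad\zeta=D_pk^2+O(k^4).
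\end{equation}
Here $\Pi_\kk$, $\zeta$ and $G_{\rm reg}$ are analytic, and $\Pi_0$ projects on constants. By isotropy, $\zeta$ is analytic in $k^2$, and so is $k^2/(\omega_s+\zeta)$. We conclude that
\begin{equation}\label{smooth}
k^2G(\omega_s(k),\kk)\ \text{is smooth on }\mathbb R^3\text{ and equals }\frac{\Pi_0}{D_s+D_p}\text{ at }\kk=0 .
\end{equation}
Because $A_s$ contains a factor $k^2$, $\hat C_1$ is a Schwartz function. Thus $C_1$ decays faster than any power.

We also use two standard facts about Fourier transforms in $d$ dimensions.

(F1) Let $f(\kappa)$ have compact support, be smooth for $\kappa\neq0$, and obey $|\partial^jf|\le K_j|\kappa|^{m-j}$ for derivatives of every order $j$, with $m>-d$. Then its inverse transform is $O(|X|^{-d-m})$. To see this, split the integral smoothly at $|\kappa|\sim1/|X|$ and integrate the outer part by parts.

(F2) Multiplying a homogeneous function, smooth for $\kappa\ne0$, by a smooth cutoff equal to one near the origin changes its inverse transform at large $X$ by less than any power.

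\section{\label{app:first}Far field at first order}

Equation~\eqref{F} can be written as $F=\sum_{j\ge0}w_je^{-z_j\tau}$, with
\begin{equation}
w_j=e^{k^2l_p^2}\frac{(-k^2l_p^2)^j}{j!},\qquad z_j=D_pk^2+\frac j{\tau_p},\qquad\sum_jw_j=1 .
\end{equation}
Inverting $z+M$ gives
\begin{equation}
\sum_i\frac{A_i}{z+\omega_i}=1-\frac1{\varepsilon(k,z)},\qquad
\varepsilon=1+\frac12\sum_\pm\frac{D_\pm}{z+D_\pm k^2}.
\end{equation}
The potential $\hat\Phi_1=(\hat g+\hat C_1)/k^2$ is therefore the meromorphic function
\begin{equation}
\hat\Phi_1=\frac{\hat g}{k^2}\sum_{j\ge0}\frac{w_j}{\varepsilon(k,z_j)} .
\end{equation}
For $j=0$ we have $k^2\varepsilon=k^2+\lambda_0^{-2}$. For $j\ge1$, the factor $w_j$ cancels $1/k^2$. With $x=-k^2$ and $\gamma=j/\tau_p$, the poles are then the roots of
\begin{equation}\label{quad}
(\gamma-\tilde D_+x)(\gamma-\tilde D_-x)+\gamma-\tilde D_sx=0 .
\end{equation}

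Take $\beta>0$, so that $\tilde D_-<\tilde D_s<\tilde D_+$; the other case is symmetric. The left-hand side of Eq.~\eqref{quad} is positive at $x=\gamma/\tilde D_+$, and negative at $\gamma/\tilde D_s$ and $\gamma/\tilde D_-$. Both roots are thus real and simple, and the smaller lies between the first two of these points. We have $\partial_\gamma\varepsilon<0$ and
\begin{equation}
\Gamma\equiv\partial_x\varepsilon=\frac12\sum_\pm\frac{D_\pm\tilde D_\pm}{(\gamma-\tilde D_\pm x)^2}>0 ,
\end{equation}
so both roots increase with $\gamma$. The larger one starts from $\lambda_0^{-2}$ at $\gamma=0$. The pole nearest the origin is therefore either $x=\lambda_0^{-2}$ or the smaller root for $j=1$. The latter is $x=\ell^{-2}$, with $\ell$ given by Eq.~\eqref{ell}.

Each residue in $k^2$ equals $\hat gw_j/(x\Gamma)>0$, so coinciding poles cannot cancel. By Eq.~\eqref{C1}, $\hat\Phi_1$ decays like $\hat g$ as $|\mathrm{Re}\,k|\to\infty$ in any horizontal strip. We may thus shift the contour in $\Phi_1=(4\pi^2iR)^{-1}\int_{-\infty}^\infty\D k\,k\,\hat\Phi_1e^{ikR}$ past the nearest pole. This gives Eqs.~\eqref{lambda} and \eqref{yukawa}, with
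\begin{equation}\label{Zexact}
Z=\frac{l_p^2}{\Gamma}\exp\left(\frac{a^2/2-l_p^2}{\ell^2}\right),
\end{equation}
where $\Gamma$ is evaluated at $\gamma=1/\tau_p$ and $x=\ell^{-2}$. For large $\tau_p$, we have $x\simeq\gamma/\tilde D_s$ and $\gamma-\tilde D_\pm x\simeq\mp\beta D_\pm x$. Then $\Gamma\simeq\tilde D_s^3\tau_p^2/(\beta^2D_s)$, and Eq.~\eqref{Z} follows.

At infinite persistence, $F=e^{-v_p^2k^2\tau^2/2}$. The fast term of Eq.~\eqref{C1} is a Schwartz function because $\omega_f\ge1$. The slow term is
\begin{equation}
-\frac{\hat gA_s}{v_pk}\int_0^\infty\D y\,\exp\left(-\frac{\omega_s}{v_pk}\,y-\frac{y^2}2\right).
\end{equation}
We expand the integral in powers of $\omega_s/(v_pk)$. Odd powers give a function analytic in $k^2$. Even powers give $-\sqrt{\pi/2}\,\beta^2D_sk^3/v_p$, times an analytic function of $k^2$ equal to one at the origin. The inverse transform of $k^3$ is $12/(\pi^2R^6)$, so (F1) and (F2) yield Eq.~\eqref{ballistic}.

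\section{\label{app:second}Derivation of the algebraic tail}

The first-order potential is $\hat\phi_1=\hat\rho_1/k^2$, with $\hat\rho_1=\hat g(1-\sum_iA_ih_i)$. Equations~\eqref{Um} and \eqref{FK} give
\begin{align}
C_2(R)&=\int\frac{\D^3k_1\,\D^3k_2}{(2\pi)^6}\,e^{i\kk\cdot\RR}\,\mathcal K,\qquad\kk=\kk_1+\kk_2,\\
\mathcal K&=-\frac{\kk\cdot\kk_2}{k_2^2}\;T(\kk)\,\overline{\hat U_1(\kk_1)\hat\rho_1(\kk_2)},
\end{align}
where
\begin{equation}
T(\kk)W=\sum_{i=f,s}\big[P_i(k)B\,\big(1,G(\omega_i(k),\kk)W\big)\big]_c
\end{equation}
and $[\ ]_c$ denotes the charge component. Thus $C_2$ is a six-dimensional Fourier transform, evaluated at the point $(\RR,\RR)$.

The first row of $P_s$ is $k^2$ times a smooth function, so $T$ is smooth by Eq.~\eqref{smooth}. We have $B(0,1)^T=b$, $A_f(0)=1$ and $A_s=O(k^4)$. On a pure salt vector $W=(0,w)^T$, it follows that $T(0)W=(1,w)$.

\paragraph{Terms with at most one slow mode.}
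Insert Eq.~\eqref{U1} into $\mathcal K$ and use Eq.~\eqref{hh}. Every $h_s$ comes with a factor $P_sb$ or $A_s$, which makes $\overline{h_s}$ smooth by Eq.~\eqref{smooth}. If a product of two modes contains a fast one, the resolvent in Eq.~\eqref{hh} has $\omega\ge1$ and is smooth as well. Each such term is therefore $\kk_2/k_2^2$ times a Schwartz function of $(\kk_1,\kk_2)$. The prefactor is locally integrable and independent of $\kk_1$. Repeated integration by parts in $\kk_1$ shows that these terms decay faster than any power of $R$.

\paragraph{The term with two slow modes.}
The remaining term is
\begin{equation}
\mathcal K_{ss}=-(\kk\cdot\kk_2)\,\hat g(k_1)\hat g(k_2)\,\frac{A_s(k_2)}{k_2^2}\;T(\kk)\,P_s(k_1)b\;\overline{h_s(\kk_1)h_s(\kk_2)} .
\end{equation}
By Eq.~\eqref{weights}, it contains the factor $k_1^2k_2^2$. Define $u(\kk)=D_sk^2\,\overline{h_s(\kk)}$. This function is smooth, and $u(0)=\theta\equiv D_s/(D_s+D_p)$. Equation~\eqref{hh} becomes
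\begin{equation}
D_s^2k_1^2k_2^2\,\overline{h_sh_s}=G\big(\omega_s(k_1)+\omega_s(k_2),\kk\big)\left[D_sk_2^2u(\kk_1)+D_sk_1^2u(\kk_2)\right].
\end{equation}
Hence $\mathcal K_{ss}$ is smooth except at $\kappa\equiv(\kk_1,\kk_2)=0$, and decays rapidly with all its derivatives.

Near $\kappa=0$ we use Eq.~\eqref{pole}. The only singular factor is the inverse of $\omega_s(k_1)+\omega_s(k_2)+\zeta(k)$, an analytic function whose quadratic part is positive definite. Expanding the numerator and the denominator gives
\begin{equation}\label{H}
\mathcal K_{ss}=\beta^3(\kk\cdot\kk_2)\,\hat H+r,\qquad
\hat H=\frac{\theta D_s(k_1^2+k_2^2)}{D_s(k_1^2+k_2^2)+D_pk^2}.
\end{equation}
Near the origin, $r$ satisfies the bounds of (F1) with $m=3$, so it contributes $O(R^{-9})$. By (F2), the homogeneous term may be transformed without a cutoff. Its singularity has the same form as that of the three-point function of a two-temperature mixture \cite{Metzger}.

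Since $\hat H$ and the phase are symmetric in $\kk_1$ and $\kk_2$, we may replace $\kk\cdot\kk_2$ by $k^2/2$. Therefore
\begin{equation}\label{C2H}
C_2(R)=-\tfrac12\beta^3\,\nabla_R^2H(\RR,\RR)+O(R^{-9}).
\end{equation}

\paragraph{The amplitude.}
Set $\kk_\pm=(\kk_1\pm\kk_2)/\sqrt2$, with conjugate variables $\mathbf X_\pm=(\RR_1\pm\RR_2)/\sqrt2$, and let $\Lambda=D_s+2D_p$. Then
\begin{equation}
\hat H=\theta-\frac{2\theta D_pk_+^2}{\Lambda k_+^2+D_sk_-^2}.
\end{equation}
The Green function of $-\nabla^2$ in six dimensions is $1/(4\pi^3X^4)$. Away from the origin, this gives
\begin{equation}
H=\frac{2\theta D_p}{4\pi^3(\Lambda D_s)^{3/2}}\,\nabla^2_{X_+}\left(\frac{X_+^2}\Lambda+\frac{X_-^2}{D_s}\right)^{-2}.
\end{equation}
We set $X_-=0$ and $X_+=\sqrt2R$, and use $\nabla^2X^{-4}=12X^{-6}$ in three dimensions. The result is
\begin{equation}
H(\RR,\RR)=\frac{3}{4\pi^3R^6}\,\frac{D_p}{D_s+D_p}\sqrt{\frac\Lambda{D_s}} .
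\end{equation}
With $\nabla^2R^{-6}=30R^{-8}$, Eq.~\eqref{C2H} gives the charge density in Eq.~\eqref{main}. Finally, $\mathcal K$ vanishes at $\kk=0$, so $C_2$ carries no net charge. Gauss's law then reads $\Phi_2(R)=\int_R^\infty\D r\,r(1-r/R)\,C_2(r)$, which gives the potential.

\section{\label{app:finite}Convergence and finite charge}

For a field $f$, take the supremum of $|\hat f(\kk,t)|$ over all times and trajectories. Let $[f]$ be the sum of the $L^1$ and $L^2$ norms of this function of $\kk$. It bounds $f$ uniformly in real space. Define $y_m=[U_m]+[\nabla\phi_m]$.

Equations~\eqref{weights} and \eqref{U1} give $|\hat U_1|\le K\hat g$ and $k|\hat\phi_1|\le K\hat g/k$. Since $1/k$ is locally square integrable in three dimensions, $y_1$ is finite. Equation~\eqref{Ps} and the lower bounds on $\omega_{f,s}$ give $\int_0^\infty|e^{-M\tau}|\,\D\tau\le K/k^2$. For the first row of $e^{-M\tau}$, the same integral is bounded by $K$.

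Let $V(\kk)$ be the supremum of the convolution in one term of Eq.~\eqref{Um}. By Young's inequality, its $L^1$ and $L^\infty$ norms are at most $Ky_jy_{m-j}$. That term contributes at most $KV/k$ to $|\hat U_m|$, and at most $KV$ to $k|\hat\phi_m|=|\hat c_m|/k$. Both bounds lie in $L^1\cap L^2$, so
\begin{equation}
y_m\le K\sum_{j=1}^{m-1}y_jy_{m-j}.
\end{equation}
Comparison with the Catalan numbers gives $y_m\le y_1(4Ky_1)^{m-1}$. The series thus converges uniformly for complex $|Q|\le Q_0=1/(8Ky_1)$, and its sum solves Eq.~\eqref{Ueq}.

Now let $\beta\ne0$. For a suitable constant $K$, independent of $R$, the function
\begin{equation}
f_R(Q)=\frac{C(R;Q)-QC_1(R)}{KQ^2}
\end{equation}
is analytic in the disk $|Q|<Q_0$ and satisfies $|f_R|\le1$ there. By Eq.~\eqref{main}, $-\ln|f_R(0)|=8\ln R+O(1)$.

Take a closed real interval $I$ inside the disk that does not contain $0$. Let $\varpi$ be the harmonic measure, seen from $0$, of the disk slit along $I$. The function $-\ln|f_R|$ is nonnegative and superharmonic, so \cite{Ransford}
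\begin{equation}
\int_I\left(-\ln|f_R|\right)\D\varpi\le-\ln|f_R(0)| .
\end{equation}
We divide by $\ln R$ and apply Fatou's lemma along integer $R$, obtaining
\begin{equation}
\int_I\liminf_{R\to\infty}\frac{-\ln|f_R(Q)|}{\ln R}\,\D\varpi(Q)\le8 .
\end{equation}
The measure $\varpi$ has a positive density on $I$, so the integrand is finite for almost every $Q\in I$. For such $Q$, $|f_R|$ exceeds a fixed inverse power of $R$ along a sequence $R\to\infty$. Since $C_1$ decays faster than any power, the same is true of $|C|$. Countably many intervals $I$ cover $0<|Q|<Q_0$, which proves Eq.~\eqref{finiteQ}.

\section{\label{app:slow}Derivation of the low-activity tails}

\paragraph{Linear response.}
By the maximum principle, $\phi_0$ has the sign of $Q$ and is $O(e^{-R})$. For a velocity $\vv e^{zt}$, we write the linear response in the usual form \cite{DeLacey} $\delta\nu_\pm=\nu^0_\pm(\mu_\pm\mp\delta\phi)$. It obeys
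\begin{equation}\label{LR}
z\,\delta\nu_\pm=\nabla\cdot\left[\nu^0_\pm(\vv+D_\pm\nabla\mu_\pm)\right],\qquad-\nabla^2\delta\phi=\delta c .
\end{equation}
Equivalently, with $U^0$ the equilibrium value of $U$,
\begin{equation}\label{LS}
\delta U=(z+M)^{-1}\nabla\cdot\mathbf j,\qquad
\mathbf j=\vv U^0+B\left(\delta U\,\nabla\phi_0+U^0\nabla\delta\phi\right).
\end{equation}

Factorize $\det(z+M)=D_s(k^2+q^2)(k^2+q_1^2)$. For small $z$, we have $q^2=z/D_s+O(z^2)$ and $q_1^2=1+O(z)$. Let $Y_q=e^{-qR}/(4\pi R)$. By partial fractions, the kernel that maps $\nabla\cdot\mathbf j$ to $\delta U$ is a combination of $Y_q$ and $Y_{q_1}$. The kernel for $\delta\phi$ also contains $Y_0$. All coefficients are analytic in $q^2$ near zero.

Equation~\eqref{LS} has the form $\mathbf j=\vv U^0+\mathcal T\mathbf j$ on the space of continuous currents with norm $\sup e^{R/2}|\mathbf j|$. The operator $\mathcal T$ is compact, because its kernels are weakly singular and $U^0$ and $\nabla\phi_0$ are $O(e^{-R})$. It is analytic in $q$ for small $|q|$.

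For $z=i\Omega$ with real $\Omega$, including $\Omega=0$, a solution of Eq.~\eqref{LR} with $\vv=0$ satisfies
\begin{equation}
z\int\D^3R\left(\sum_\pm\frac{|\delta\nu_\pm|^2}{\nu_\pm^0}+2|\nabla\delta\phi|^2\right)=-\sum_\pm D_\pm\int\D^3R\;\nu^0_\pm|\nabla\mu_\pm|^2 .
\end{equation}
The real part forces $\mu_\pm=0$. Then $(-\nabla^2+\cosh\phi_0)\delta\phi=0$, so the solution vanishes. By the Fredholm alternative, the response exists for all $\Omega$, and $\mathbf j$ is analytic in $q$ near $q=0$.

For $|\Omega|\ge\Omega_0>0$, the real parts of $q$ and $q_1$ are bounded away from zero, and $\|\mathcal T\|\to0$ as $|\Omega|\to\infty$. At these frequencies $\delta U$ decays exponentially in $R$ and $\nabla\delta\phi$ is bounded, uniformly in $\Omega$.

\paragraph{Far field at low frequency.}
By symmetry, $\nabla\cdot\mathbf j$ is $\vv\cdot\RR$ times a radial function. For small $|q|$, and up to $O(e^{-R/4})$, it therefore produces pure dipoles,
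\begin{equation}\label{far}
\delta n=N(q)\,\vv\cdot\nabla Y_q,\qquad
\delta c=\tilde\beta q^2\delta n,\qquad
\delta\phi=-\tilde\beta\,\delta n+d(q)\,\vv\cdot\nabla Y_0 .
\end{equation}
The functions $N$ and $d$ are analytic, and $\tilde\beta=\beta/(1+z-q^2)$ follows from the first row of $z+M$.

At $z=0$, Eq.~\eqref{LR} is Eq.~\eqref{alpha} with $u=\mu_\pm+\vv\cdot\RR/D_\pm$. In the far field $\delta n=(\mu_++\mu_-)/2$, so $N(0)=N_0$.

Terms odd in $q$ arise only from the odd part of $Y_q$, which is $-q/(4\pi)-q^3R^2/(24\pi)+\dots$. The constant gives zero when convolved with $\nabla\cdot\mathbf j$. The odd part of the response thus starts at order $q^3$, and that of $d$ is $d_3q^3+O(q^5)$. Because $z$ is even in $q$, the coefficient of $q^3$ solves Eq.~\eqref{LR} with $z=0$ and $\vv=0$.

For $\beta=0$, we have $\delta n=Y_q*\nabla\cdot\mathbf j_n$, where the salt component $\mathbf j_n$ has integral $N_0\vv$ at $q=0$. The only part of the $q^3$ coefficient that does not decay is then $\delta n=\mathbf E\cdot\RR$, with $\mathbf E=-N_0\vv/(12\pi)$. Both $\mu_+$ and $\mu_-$ solve Eq.~\eqref{alpha} with this $\mathbf E$. In the far field $\delta\phi=(\mu_+-\mu_-)/2$, so
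\begin{equation}\label{d3}
d_3=-\frac{\chi N_0}{12\pi},\qquad\beta=0 .
\end{equation}

\paragraph{Rectification.}
The average flux of each species is radial, regular and divergence free, and so it vanishes. Write the average second-order density as $\nu_\pm^0(\mu^{(2)}_\pm\mp\Phi_v)$, with $\mu^{(2)}_\pm\to0$ at infinity. The condition of zero flux is
\begin{equation}\label{flux}
\nu^0_\pm\nabla\mu^{(2)}_\pm=-\frac{\langle\vv\,\delta\nu_\pm\rangle}{D_\pm}\mp\langle\delta\nu_\pm\nabla\delta\phi\rangle .
\end{equation}
With $\Psi=(\mu_+^{(2)}-\mu_-^{(2)})/2$, Poisson's equation becomes
\begin{equation}\label{helm}
(1-\nabla^2)\Phi_v=\Psi+O(e^{-R}).
\end{equation}

Two linear responses $\mathbf X(\Omega)\cdot\vv$ and $\mathbf X'(\Omega)\cdot\vv$ have the equal-time correlation $\int(\D\Omega/2\pi)\,S(\Omega)\,\mathbf X\cdot\mathbf X'^*$. The velocity spectrum $S$ is integrable and has $S(0)=2D_p$. It is analytic near $\Omega=0$, because the zero eigenvalue of $L$ is isolated.

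Frequencies $|\Omega|\ge\Omega_0$ contribute exponentially small terms to Eq.~\eqref{flux}. So does any integrand on $|\Omega|<\Omega_0$ that equals $N(q)\nabla Y_q$ times a function analytic in $z$. Indeed, its contour can be deformed into a half circle in $\mathrm{Re}\,z\ge0$, on which $\mathrm{Re}\,q$ is bounded away from zero. This removes $\langle\vv\,\delta\nu_\pm\rangle$ and the even part of $d$. Up to exponentially small terms,
\begin{equation}\label{Psi}
\nabla\Psi=-\langle\delta n\nabla\delta\phi\rangle
=\int_{-\Omega_0}^{\Omega_0}\frac{\D\Omega}{2\pi}\,S\,N\sum_{l=1}^3\partial_lY_q\;\nabla\partial_l\left[\tilde\beta NY_q-d_{\rm odd}Y_0\right]^* .
\end{equation}
The first equality is the spherical analog of the relation for rectified fields in Ref.~\onlinecite{Jarvey}.

The integral is of Laplace type in $|\Omega|^{1/2}$. Watson's lemma gives an expansion in powers of $1/R$, and the same holds for its derivatives. The leading term follows from the lowest order in $q=\sqrt{i\Omega/D_s}$. By Eq.~\eqref{helm}, $\Phi_v$ and $C_v$ have the same leading terms as $\Psi$ and $-\nabla^2\Psi$.

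For $\beta\ne0$, the first term in the bracket dominates, since the second contributes $O(R^{-10})$. Substituting $qR=(1\pm i)y$ gives
\begin{equation}
\int\frac{\D\Omega}{2\pi}|\nabla Y_q|^2=\frac{D_s}{4\pi^3R^6}\int_0^\infty\D y\,y\,(1+2y+2y^2)\,e^{-2y}=\frac{3D_s}{8\pi^3R^6}.
\end{equation}
The leading term of $\Psi$ is $\beta D_pN_0^2$ times this integral, which is Eq.~\eqref{slow1}.

For $\beta=0$, only the second term remains. Substituting $|\Omega|=y^2$ gives
\begin{equation}
J(R)\equiv\int\frac{\D\Omega}{2\pi}\,q^{*3}\,Y_q
=\frac{1}{2\pi^2R}\,\mathrm{Re}\left[e^{-3i\pi/4}\int_0^\infty\D y\,y^4\exp\left(-e^{i\pi/4}yR\right)\right]=\frac{12}{\pi^2R^6}.
\end{equation}
With Eq.~\eqref{d3} and $Y_0''=1/(2\pi R^3)$, we obtain
\begin{equation}
\Psi'\simeq-2D_pN_0d_3\,J'\,Y_0''=-\frac{6D_pN_0^2\chi}{\pi^4R^{10}} .
\end{equation}
Integration from infinity gives Eq.~\eqref{slow2}.

\section{\label{app:signs}Signs of the polarizabilities}

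We use the Riccati form of the problem of a graded sphere, familiar from the theory of composites \cite{Milton}. Put $u=f(R)\cos\vartheta$ in Eq.~\eqref{alpha} and write $\nu$ for $\nu^0_\pm$, so that $(R^2\nu f')'=2\nu f$. The regular solution has $f,f'>0$. Define $w=Rf'/f$ and $y=\nu w$. Then $w(0)=1$ and
\begin{equation}\label{riccati}
Ry'=2\nu-y-\frac{y^2}{\nu},\qquad\alpha=4\pi\lim_{R\to\infty}R^3\,\frac{y-1}{y+2}.
\end{equation}
Differentiating $R^3(y-1)/(y+2)$ and integrating again gives
\begin{equation}\label{alphaint}
\alpha=\int\D^3R\;(\nu-1)\,\frac{3(2+y^2/\nu)}{(y+2)^2}.
\end{equation}
Thus $\alpha_\pm$ has the sign of $\nu^0_\pm-1$, which is that of $\mp Q$. This proves $Q\chi<0$.

The second inequality in Eq.~\eqref{signs} is a strict, single-inclusion version of the phase-interchange inequality \cite{Schulgasser}. Since $\nu_+^0\nu_-^0=1$, the geometric mean $m=\sqrt{y_+y_-}$ equals $\sqrt{w_+w_-}$. Let $w_a=(w_++w_-)/2\ge m$. Equation~\eqref{riccati} gives $Rm'=w_a(2-m^2)/m-m$. The function $\eta=R^3(m-1)/(m+2)$ therefore obeys
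\begin{equation}
\eta'=\frac{3R^2(w_a-m)(2-m^2)}{m(m+2)^2},\qquad\eta(0)=0,\qquad\eta(\infty)=\frac{\alpha_++\alpha_-}{8\pi}.
\end{equation}
Suppose first that $m<\sqrt2$ everywhere. Then $\eta'\ge0$, and $\eta'$ vanishes identically only if $w_+\equiv w_-$. By Eq.~\eqref{riccati}, that requires a constant $\phi_0$, that is, $Q=0$. Otherwise, since $m\to1$ at infinity, there is a last radius at which $m=\sqrt2$. There $\eta>0$, and $\eta$ does not decrease afterwards. In both cases $\alpha_++\alpha_->0$.

For small $Q$, the last factor in Eq.~\eqref{alphaint} is $1-(\nu-1)/3+O(Q^2)$. Hence
\begin{equation}
\alpha_\pm=\mp Q+\frac16\int\D^3R\;\phi_0^2+O(Q^3).
\end{equation}
To leading order in $Q$, the integral tends to $Q^2/(8\pi)$ as $a\to0$. This gives the values of $N_0$ and $\chi$ used in Sec.~\ref{sec:slow}.

\end{document}
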